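\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title{Rigidity of global stable solutions in the Alt-Phillips free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that axially symmetric global stable solutions of the Alt-Phillips problem are one-dimensional for $\gamma\le0.946$, $0.828$, $0.634$, $0.301$ in dimensions $3,4,5,6$, respectively. We construct stable cones showing that this fails for $\gamma\ge0.956$, $0.846$, $2/3$, $0.382$, and for every $\gamma$ in higher dimensions. We also remove the symmetry assumption in dimension $3$ for $\gamma\le2/3$, and up to dimension $6$ for small $\gamma$. The main tool is a tilt inequality that reduces the global problem to cones.
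\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alt-Phillips energy \cite{AP} of a function $u\ge0$ in $\Omega\subset\R^n$ is
\[
E_\gamma[u]:=\int_\Omega\big(|\nabla u|^2+u^\gamma\chi_{\{u>0\}}\big)\,dx .
\]
We ask when its global stable critical points are one-dimensional. For $\gamma\in[1,2)$ the energy is convex and radial solutions are minimizers, so we always take $\gamma\in(0,1)$. With $\beta:=2/(2-\gamma)$, $\alpha:=\beta\gamma\in(0,2)$ and $v:=\beta u^{1/\beta}$, the Euler-Lagrange equation is
\begin{equation}\label{eq}
\Delta v=\alpha P\quad\text{in }\{v>0\},\qquad\text{where }P:=\frac{1-|\nabla v|^2}{2v}.
\end{equation}
Karakhanyan and Sanz-Perela \cite{KS} derived from the second variation the inequality
\begin{equation}\label{stab}
\alpha\int_{\{v>0\}}v^{\alpha-1}P\varphi^2\le\int_{\{v>0\}}v^\alpha|\nabla\varphi|^2 ,
\end{equation}
which we take as the definition of stability (see Section~\ref{S2}). We call $v$ \emph{flat} if $D^2v=0$ in $\{v>0\}$. This means that $v=(x\cdot e-a)_++(b-x\cdot e)_+$ with $|e|=1$ and $-\infty\le b\le a\le\infty$.

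For $\gamma=0$, stable cones are flat if $n\le6$ \cite{CJK,JS,O}, and not if $n=7$ \cite{DJ}. The passage from cones to global stable solutions was made in \cite{CFFS,FS,LZ}. Much less is known for $\gamma>0$. The main theorem of \cite{KS}, which builds on \cite{FR} and was extended to negative exponents in \cite{CT}, says that axially symmetric global stable solutions are one-dimensional when
\[
(n-2+\alpha)^2<4(n-2).
\]
This forces $n\le5$ and $\gamma<2/3$. Without symmetry, Fern\'andez-Real \cite{F} proved that stable \emph{cones} in $\R^3$ are flat for $\gamma\le2/3$. In the opposite direction, Savin and Yu \cite{SY} showed that the radial cone is stable exactly when
\begin{equation}\label{rad}
(n-2+\alpha)^2\ge4(n-1).
\end{equation}
This holds for all $\gamma$ if $n\ge7$, and defines a range $\gamma\ge\bar\gamma_n$ if $3\le n\le6$. For $n\ge4$ and $\gamma$ near $1$, they also built axially symmetric minimizing cones whose contact set has interior.

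Our main result closes most of the gap between these two conditions.

\begin{theorem}\label{T1}
Let $3\le n\le6$ and $0<\gamma\le\gamma_n$, with $\gamma_n$ as in the table below. Then every axially symmetric global stable solution in $\R^n$ is flat.
\end{theorem}

\begin{center}
\begin{tabular}{l|cccc}
&$n=3$&$n=4$&$n=5$&$n=6$\\ \hline
End of the range in \cite{KS}&$2/3$&$0.585\ldots$&$0.376\ldots$&empty\\
$\gamma_n$&$0.946$&$0.828$&$0.634$&$0.301$\\
$\bar\gamma_n$&$0.955\ldots$&$0.845\ldots$&$2/3$&$0.381\ldots$
\end{tabular}
\end{center}

Thus the range of dimensions is optimal for every $\gamma$ outside the four intervals $(\gamma_n,\bar\gamma_n)$. One might expect $\bar\gamma_n$ to be the exact threshold, as it is for cones that vanish only at the origin \cite[Proposition 3.2]{F}. The next result shows that it is not.

\begin{theorem}\label{T2}
For every $n\ge3$ and $\gamma\in(0,1)$ there is an axially symmetric cone, classical outside the origin, whose contact set is a solid double cone. It is stable if
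\[
(n-2+\alpha)^2\ge4(n-1)-\frac{2(2-\alpha)^2}{9(n+1)^2}.
\]
\end{theorem}

Theorem~\ref{T1} rests on the following reduction, valid for all exponents.

\begin{theorem}\label{T3}
Let $n\ge3$ and $\gamma\in(0,1)$.
\begin{enumerate}
\item[(a)] All axially symmetric global stable solutions in $\R^n$ are flat if and only if the homogeneous ones are.
\item[(b)] Suppose that for $3\le d\le n$ every stable cone in $\R^d$ that is classical outside the origin is flat. Then every global stable solution in $\R^n$ is flat.
\end{enumerate}
\end{theorem}

We can also dispense with symmetry in two cases. The first covers the whole three-dimensional range of \cite{KS}, and extends \cite{F} from cones to global solutions.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(a)] If $\gamma\le2/3$, every global stable solution in $\R^3$ is flat.
\item[(b)] There is $\gamma_0>0$ such that, if $\gamma<\gamma_0$ and $3\le n\le6$, every global stable solution in $\R^n$ that is classical everywhere is flat.
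\end{enumerate}
\end{theorem}

Part (a) uses the main theorem of \cite{F}. Part (b) uses \cite[Corollary 1.2]{LZ}, which for $n=5,6$ depends on \cite{O}; these are recent preprints. Theorems~\ref{T1}--\ref{T3} do not rely on them. We do not obtain the exact threshold in Theorem~\ref{T1}. Inside $(\gamma_n,\bar\gamma_n)$, Theorem~\ref{T3}(a) turns the question into one about an ODE, which we leave open. The constant $\gamma_0$ is not explicit.

The obstacle in Theorem~\ref{T3} is the blow-down $|x_n|$, which for $\gamma=0$ is handled in \cite{CFFS,FS,LZ} by an analysis of necks. We avoid that analysis with a test function that depends only on $\nabla v$ and vanishes at $\nabla v=\pm e_n$. It yields an analogue of Schoen's tilt inequality for stable minimal hypersurfaces, and we use it in the spirit of Schoen and Simon \cite{SS}. For axially symmetric cones we glue two subsolutions of the linearized equation. One is a variant of the function $|x|/v$ used in \cite{F}. The other corrects the test function $v_\tau$ of \cite{KS} by means of the Jacobi field $v_n$.

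\subsection*{Organization of the paper}
Section~\ref{S2} contains definitions and a priori estimates. Section~\ref{S3} treats solutions with flat blow-downs, and Section~\ref{S4} proves Theorems~\ref{T3}(b) and \ref{T4}. In Section~\ref{S5} we study axially symmetric cones and prove Theorem~\ref{T2}. Theorems~\ref{T3}(a) and \ref{T1} are proved in Section~\ref{S6}. The computation behind the tilt inequality is in the appendix.

\section{Definitions and preliminary results}\label{S2}

A \emph{Lipschitz solution} is a locally Lipschitz function $v\ge0$ in $\R^n$, $v\not\equiv0$, that satisfies \eqref{eq}. A \emph{cone} is a $1$-homogeneous Lipschitz solution. We say that $v$ is \emph{classical} near a point if there $\{v>0\}$ is a smooth domain and $v$ is smooth up to its boundary. This forces $|\nabla v|=1$ on the free boundary.

A \emph{global stable solution} is a Lipschitz solution that is classical outside $\Sigma=\{0\}$ and satisfies \eqref{stab} for $\varphi\in C^1_c(\R^n\setminus\Sigma)$. If $v$ is \emph{axially symmetric}, that is, a function of $\tau:=|(x_1,\dots,x_{n-1})|$ and $x_n$, we allow $\Sigma$ to be the whole axis. Since $\Sigma$ has zero capacity, \eqref{stab} then holds for all compactly supported Lipschitz $\varphi$, by Fatou's lemma.

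Integrals in $\R^n$ are always restricted to $\{v>0\}$. We put $N:=n+\alpha$, $q:=1-|\nabla v|^2=2vP$, and
\[
\LL\varphi:=\Delta\varphi+\frac\alpha v\nabla v\cdot\nabla\varphi+\frac{\alpha P}v\varphi,\qquad
\MM\varphi:=\Delta\varphi+\frac{\alpha+2}v\nabla v\cdot\nabla\varphi .
\]
Differentiating \eqref{eq} gives $\LL v_i=0$ and
\begin{equation}\label{ids}
\tfrac12\dv(v^\alpha\nabla q)=\alpha v^{\alpha-1}P|\nabla v|^2-v^\alpha|D^2v|^2,\qquad
v\MM P=-|D^2v|^2-\alpha P^2 .
\end{equation}
We use the \emph{doubling lemma} \cite{PQS}: if $M\ge0$ is bounded in $B_{2K/M(x)}(x)$, then this ball contains a point $y$ with $M(y)\ge M(x)$ and $M\le2M(y)$ in $B_{K/M(y)}(y)$.

\subsection{Pointwise estimates}
The gradient bound below is \cite[Proposition 4.1]{F} for classical solutions with a free boundary. For cones in $\R^3$, the Hessian bound is the pinching estimate of \cite{F}.

\begin{lemma}\label{Lpt}
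Every Lipschitz solution satisfies $|\nabla v|\le1$ and $D^2v\ge-P\,\mathrm{Id}$. Hence $|D^2v|\le C(n)P$. In each component of $\{v>0\}$, either $P>0$ or $v$ is affine with slope one.
\end{lemma}

\begin{proof}
Suppose that $|\nabla v(x_j)|\to\infty$. Apply the doubling lemma to $|\nabla v|/(v(x_j)+v)$ with $K=j$. The resulting points have $|\nabla v(y_j)|\ge|\nabla v(x_j)|/2$. Let $r_j=v(y_j)/|\nabla v(y_j)|$ and $w_j(x)=v(y_j+r_jx)/v(y_j)$. Then $w_j(0)=|\nabla w_j(0)|=1$ and $|\nabla w_j|\le2e^{2|x|}$ in $B_j$. A limit $w$ is locally Lipschitz, and $w^\beta$ is harmonic where it is positive. As $\beta>1$, Hopf's lemma shows that $w$ has no zeros. This contradicts Liouville's theorem.

So $\nabla v$ is bounded, and the rescalings $v(x+v(x)\,\cdot)/v(x)$ are precompact in $C^\infty$ on a fixed small ball. We may therefore treat the infimum of a scale invariant quantity as an interior minimum of a local solution, attained at $0$ with $v(0)=1$. By \eqref{ids}, $q$ has no negative minimum. Thus $P\ge0$, and the last assertion follows from the strong maximum principle for $\MM$.

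Suppose that the least eigenvalue of $A:=v(D^2v+P\,\mathrm{Id})$ has a minimum $-\mu<0$ at $0$. Diagonalize $D^2v(0)$, with least eigenvalue $\lambda_1=-\mu-P<0$. From $\nabla A_{11}(0)=0$ we get $v_{11i}=(\lambda_i-\lambda_1)v_i$, and so $\partial_1A_{1i}=(\lambda_i-\lambda_1)v_i$ for $i\ge2$. Put $\Gamma=\sum_i(\lambda_i-\lambda_1)v_i^2$. Differentiating \eqref{eq} twice, we find at $0$
\[
\Delta A_{11}=2\Gamma-\alpha\lambda_1^2-\alpha\mu(2v_1^2+|\nabla v|^2)-|D^2v|^2<2\Gamma .
\]
Let $\xi(x)=e_1-x_1\sum_{i\ge2}v_i(0)e_i$. The function $\xi\cdot(A+\mu)\xi\ge0$ vanishes at $0$, where its Laplacian is $\Delta A_{11}-4\Gamma+2\Gamma<0$. This is impossible.
\end{proof}

Consequently, nonzero locally uniform limits of Lipschitz solutions are Lipschitz solutions. The convergence is smooth where the limit is positive, and \eqref{stab} passes to the limit.

\subsection{Behavior near the free boundary}

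\begin{lemma}\label{LH}
Let $a\ge0$ and $\theta>0$, and let $f\ge0$ be locally Lipschitz in $\{v>0\}$ with bounded support. Then
\[
\int_{\{v<\theta\}}v^af\le\frac{2\theta}\alpha\int v^a|\nabla f| .
\]
\end{lemma}

\begin{proof}
For $\phi=v^a\min\{v,\theta\}$, equation \eqref{eq} gives $\dv(\phi\nabla v)\ge\frac\alpha2v^a\chi_{\{v<\theta\}}$. Integrate the divergence of $f(\phi-t)_+\nabla v$ and let $t\downarrow0$.
\end{proof}

In particular $|\{0<v<\theta\}\cap B_R|\le C\theta R^{n-1}$. Hence vector fields of size $O(v^\alpha)$ produce no free boundary terms when we integrate by parts.

\begin{lemma}\label{Lbar}
Let $P\le M$ in $B_1(x_0)$, with $M\ge2$. There is $\theta=\theta(n,M)\in(0,\frac1{4M})$ such that, if $0<v(x_0)<\theta$, then
\[
\tfrac12\min_\Gamma P\le P(x_0)\le\max_\Gamma P+\tfrac14 .
\]
Here $\Gamma$ is the part of $\{v=\theta\}\cap\overline B_1(x_0)$ in the component of $\{v>0\}$ that contains $x_0$.
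\end{lemma}

\begin{proof}
In $B_1(x_0)\cap\{0<v<\theta\}$ we have $|\nabla v|^2\ge1/2$, so $\Gamma\neq\emptyset$. In this set $v\MM v\ge1$, $\MM\log v>0$, $v\MM|x-x_0|^2\le C$ and $-CM^2\le v\MM P\le0$. Let $f=P$ or $f=1-P/\min_\Gamma P$. For $K=K(n,M)$ large and every $\ep>0$, the function $f+Kv-M|x-x_0|^2+\ep\log v$ is a subsolution that tends to $-\infty$ at the free boundary. Letting $\ep\to0$ gives $f(x_0)\le\max_\Gamma f_++K\theta$. Take $\theta=1/(4K)$.
\end{proof}

\begin{lemma}\label{Lreg}
A nonflat Lipschitz solution is classical near every point around which $P$ is bounded.
\end{lemma}

\begin{proof}
Near such a free boundary point, $|D^2v|\le C$ and $|\nabla v|=1-O(v)$. The level sets of $v$ thus have uniformly bounded curvature, and $\{v>0\}$ consists locally of one or two disjoint $C^{1,1}$ epigraphs. On each of them $v$ is $C^{1,1}$ up to the boundary, so both $v$ and the boundary are smooth by \cite{RR} (see also \cite{CT}).

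The mean curvature of the boundary is $(1+\alpha)P\ge0$, by \cite[Lemma 5.1]{KS}. If the two graphs touch, the sum of their mean curvatures at that point is nonpositive, so $P$ vanishes there on both sides. By Lemmas~\ref{Lpt} and \ref{Lbar}, both components are then half-spaces and $v$ is flat.
\end{proof}

\subsection{Blow-downs}
The tensor $v^\alpha\big((1+|\nabla v|^2)\mathrm{Id}-2\nabla v\otimes\nabla v\big)$ is divergence free, and $\dv(v^{\alpha+1}\nabla v)=v^\alpha(\frac\alpha2+\beta|\nabla v|^2)$. These identities give the monotonicity formula of Weiss \cite{W}. Namely,
\[
W(v,x_0,r):=r^{-N}\int_{B_r(x_0)}v^\alpha(1+|\nabla v|^2)-\frac{r^{-N-1}}\beta\int_{\partial B_r(x_0)}v^{\alpha+2}
\]
has derivative $2r^{-N-2}\int_{\partial B_r(x_0)}v^\alpha((x-x_0)\cdot\nabla v-v)^2$. It has a finite limit $\Theta(v)$ as $r\to\infty$, independent of $x_0$.

Hence the \emph{blow-downs} of $v$, that is, the subsequential limits of $v_R:=v(R\,\cdot)/R$ as $R\to\infty$, are homogeneous. They are nonzero, because $\Delta v^2\ge\alpha$ in $\{v>0\}$ gives $\sup_{B_R}v\ge cR$ for large $R$.

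\section{A tilt inequality and solutions with flat blow-downs}\label{S3}

In this section no symmetry is needed. We begin with the key consequence of stability.

\begin{proposition}\label{Ptilt}
Let $v$ be a global stable solution. For every unit vector $e$ and every compactly supported Lipschitz function $\eta$,
\begin{equation}\label{tilt}
\int v^\alpha|D^2v|^2\eta^2\le C(n,\alpha)\int v^\alpha\big(|\nabla v|^2-v_e^2+q^2\big)|\nabla\eta|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $e=e_n$, and let $F$ be the function of Lemma~\ref{LA}. It is locally Lipschitz up to the free boundary outside $\Sigma$, and $F^2\le|\nabla v|^2-v_n^2+Cq^2$. If $\eta$ vanishes near $\Sigma$, the choice $\varphi=F\eta$ in \eqref{stab} gives
\[
\int v^\alpha\eta^2F\LL F\le\int v^\alpha F^2|\nabla\eta|^2 .
\]
By Lemmas~\ref{LA} and \ref{Lpt}, $F\LL F\ge c|D^2v|^2$. The restriction on $\eta$ can be removed because $F$ is bounded and $\Sigma$ has zero capacity.
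\end{proof}

Inequality \eqref{tilt} also passes to locally uniform limits.

\begin{proposition}\label{Pflat}
If a Lipschitz solution satisfies \eqref{tilt} and all its blow-downs are flat, then it is flat.
\end{proposition}

\begin{proof}
Define
\[
E(R,e):=R^{-N}\int_{B_R}v^\alpha(|\nabla v|^2-v_e^2+q^2),\qquad
J(R):=R^{-N-2}\int_{B_R}v^\alpha(v-x\cdot\nabla v)^2,
\]
and let $E(R):=\min_eE(R,e)$ be attained at $e(R)$. Both $E(R)$ and $J(R)$ tend to $0$ as $R\to\infty$. For large $R$ we have $\int_{B_R}v^\alpha|\nabla v|^2\ge cR^N$. Therefore, up to a change of sign,
\begin{equation}\label{drift}
|e(R')-e(R)|^2\le C(E(R)+E(R'))\qquad\text{for }R\le R'\le2R .
\end{equation}

\underline{Step 1: linearization.}
Suppose that $R_j\to\infty$, $\ep_j\to0$, and $E(\rho R_j,e_j)\le C\rho\,\ep_j^2$ for all $\rho\ge1$. Let $v_j$ be $v_{R_j}$, rotated so that $e_j$ becomes $e_n$. Along a subsequence, $v_j$ converges to $(x_n)_+$, $(-x_n)_+$ or $|x_n|$. Below, $H_\pm=\{\pm x_n>0\}$ runs over the half-spaces in which the limit is positive. By \eqref{tilt},
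\begin{equation}\label{hess}
\int_{B_\rho}v_j^\alpha|D^2v_j|^2\le C\ep_j^2\rho^{N-1}\qquad(\rho\ge1).
\end{equation}
So $P_j/\ep_j$ converges weakly in $L^2_\loc(H_\pm)$ to some $P_\infty\ge0$ with $\int_{B_\rho\cap H_\pm}|x_n|^\alpha P_\infty^2\le C\rho^{N-1}$. The right-hand side of the second identity in \eqref{ids} is quadratic, so
\[
\dv(|x_n|^{\alpha+2}\nabla P_\infty)=0\quad\text{in }H_\pm .
\]

Test this equation with $\phi(|x|)\chi(|x_n|/t)$, moving both derivatives onto the test function. Here $\phi$ is compactly supported and constant near $0$, and $\chi$ is a cut-off that vanishes near $0$ and equals $1$ on $[1,\infty)$. The terms with derivatives of $\chi$ are bounded by integrals of $C|x_n|^\alpha P_\infty$ over bounded parts of $\{|x_n|<t\}$, and vanish as $t\to0$. It follows that $\rho^{-N-1}\int_{\partial B_\rho\cap H_\pm}|x_n|^{\alpha+2}P_\infty$ is constant in $\rho$. By Cauchy-Schwarz, $\int_{B_\rho\cap H_\pm}|x_n|^{\alpha+2}P_\infty\le C\rho^{N+3/2}$. Hence the constant is zero and $P_\infty=0$.

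Since $|D^2v_j|\le CP_j$, we get $D^2v_j/\ep_j\to0$ in $L^1_\loc(H_\pm)$. By \eqref{hess} and Rellich's theorem, there are constant vectors $a_\pm\perp e_n$ such that
\begin{equation}\label{lin}
q_j=o(\ep_j),\qquad\nabla v_j=\pm e_n+\ep_ja_\pm+o(\ep_j)\qquad\text{in }L^2_\loc(H_\pm).
\end{equation}
Moreover, Lemma~\ref{LH} and \eqref{hess} rule out concentration:
\begin{equation}\label{noconc}
\int_{B_1\cap\{v_j<\theta\}}v_j^\alpha f^2\le C\theta\ep_j^2
\end{equation}
for $f=q_j$ and for $f=\partial_iv_j$ with $i<n$. If $J(2R_j)\le\ep_j^2$, the same holds for $f=v_j-x\cdot\nabla v_j$.

\underline{Step 2: $\Phi(R):=E(R)+J(R)\le C/R$ for $R\ge1$.}
Suppose not. Let $R_j$ maximize $\Phi(R)\min\{R,j\}$ over $R\ge1$, and put $\ep_j^2=\Phi(R_j)$. Then $R_j\to\infty$ and
\[
\Phi(\rho R_j)\le\ep_j^2\max\{1,1/\rho\}\qquad\text{whenever }\rho R_j\ge1 .
\]
By \eqref{drift}, Step 1 applies with $e_j=e(R_j)$. The functions $(v_j-x\cdot\nabla v_j)/\ep_j$ have gradients $-D^2v_j\,x/\ep_j$, so they converge in $L^2_\loc(H_\pm)$ to constants $b_\pm$. The bound on $J(\rho R_j)$ gives $b_\pm^2\rho^{-2}\le C/\rho$ for all small $\rho$, so $b_\pm=0$. By \eqref{lin},
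\[
v_j=|x_n|+\ep_ja_\pm\cdot x+o(\ep_j)\qquad\text{in }L^2_\loc(H_\pm).
\]

If both half-spaces occur, we claim that $a_++a_-=0$. Otherwise there is a bounded set of points $x'\in\R^{n-1}$, of measure bounded below, for which
\[
v_j(x',t)+v_j(x',-t)\ge2t+2c\ep_j\qquad\text{for some }t\in[1,2].
\]
As $v_j$ is $1$-Lipschitz, $v_j\ge c\ep_j$ on the segment $\{x'\}\times[-t,t]$. Along it, $\partial_nv_j$ passes from almost $-1$ to almost $1$. The left-hand side of \eqref{hess} is then at least $c\ep_j^\alpha$ for a fixed $\rho$. This is impossible because $\alpha<2$.

Thus $\nabla v_j=\pm(e_n+\ep_ja)+o(\ep_j)$ in $L^2_\loc(H_\pm)$ for a single vector $a$. Measuring the tilt from the direction of $e_n+\ep_ja$ and using \eqref{noconc}, we obtain $\Phi(R_j)=o(\ep_j^2)$, a contradiction.

\underline{Step 3: conclusion.}
By Step 2 and \eqref{drift}, there is a fixed $e$ with $E(R,e)\le C/R$. If $v$ is not flat, then $E(R,e)>0$ for large $R$. Let $R_j$ maximize $R^{1/2}E(R,e)$ on $[j,\infty)$, and put $\ep_j^2=E(R_j,e)$. Then $E(\rho R_j,e)\le\rho^{-1/2}\ep_j^2$ for $\rho\ge1$. In Step 1 this gives $|a_\pm|^2\le C\rho^{-1/2}$ for all $\rho\ge1$, so $a_\pm=0$. Now \eqref{lin} and \eqref{noconc} give $E(R_j,e)=o(\ep_j^2)$, a contradiction.
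\end{proof}

\section{Solutions without symmetry}\label{S4}

In this section we combine Proposition~\ref{Pflat} with the usual scheme of point picking and dimension reduction.

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
We first note that stable cones $rg(\vartheta)$ in $\R^2$ are flat. Indeed, $g^\alpha(1-g^2-g'^2)$ is constant on each component of $\{g>0\}$, so $P\equiv0$ if $g$ has a zero. If $g>0$, then
\[
r^2\LL(1/g)=\big(1+(2-\alpha)g'^2/g^2\big)/g\ge1/g,
\]
as in \cite[Proposition 3.2]{F}. Testing \eqref{stab} with $f(r)/g$ contradicts the optimality of the Hardy constant $\alpha^2/4<1$.

Let $v$ be a nonflat global stable solution. Let $\mathcal W$ be the set of nonzero locally uniform limits of rescalings $v(x_0+r\,\cdot)/r$. Its elements satisfy \eqref{stab} and \eqref{tilt}. With $\theta=\theta(n,2)$ from Lemma~\ref{Lbar}, put
\[
\mathcal F:=\{w\in\mathcal W:\ P\le2,\ w(0)\ge\theta,\ P(0)\ge1/2\}.
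\]
This family is compact, since $2wP\le1$, and $\Theta$ is lower semicontinuous. Let $w$ minimize $\Theta$ over $\mathcal F$, or let $w=v$ if $\mathcal F$ is empty. By Proposition~\ref{Pflat}, $w$ has a nonflat blow-down $V=\lim w_{R_j}$. Let $L$ be the subspace of translations that leave $V$ invariant.

We claim that the functions $P_j$ of $w_{R_j}$ are uniformly bounded near every $x_0\notin L$. If not, the doubling lemma gives points $y_j\to x_0$ and radii $r_j=1/P_j(y_j)\to0$ such that $P_j\le2/r_j$ in $B_{K_jr_j}(y_j)$, with $K_j\to\infty$. Rescale by $r_j$, and move the center by at most one unit using Lemma~\ref{Lbar}. In the limit we obtain some $\tilde w\in\mathcal F$. In particular $\mathcal F\ne\emptyset$, and monotonicity gives, for every $r>0$,
\[
\Theta(V)=\Theta(w)\le\Theta(\tilde w)\le W(V,x_0,r)\le\Theta(V).
\]
So $V$ is also homogeneous about $x_0$. Thus $x_0\in L$, a contradiction.

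By Lemma~\ref{Lreg}, the restriction of $V$ to $L^\perp$ is a cone that is classical outside the origin. It is stable, as one sees from test functions spread out along $L$. It is not flat, so $3\le\dim L^\perp\le n$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \cite[Theorem 1.1]{F}, for $\gamma\le2/3$ every stable cone in $\R^3$ that is classical outside the origin is a half-space solution. Its proof uses stability only through \eqref{stab}. Part (a) therefore follows from Theorem~\ref{T3}(b).

For (b), suppose that $\alpha_j\to0$ and that $v_j$ are nonflat, stable, and classical everywhere. Apply the doubling lemma to $M_j=P_j(\alpha_j+|\nabla v_j|^2)^{1/2}$ and rescale, so that $M_j(0)=1$ and $M_j\le2$ in $B_j$. Then $v_j(0)\le1$. In $B_j$ we have $P_j\le3$ where $|\nabla v_j|^2\ge1/2$, and
\begin{equation}\label{small}
\alpha_j+|\nabla v_j|^2\le64v_j^2\qquad\text{where }|\nabla v_j|^2\le1/2 .
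\end{equation}

\emph{Case 1: the $P_j$ are not locally uniformly bounded.} Then $v_j\to0$ along a bounded sequence of points at which \eqref{small} applies. By continuity, on every fixed ball we eventually have $v_j>0$ and $|\nabla\log v_j|\le8$, and $\nabla v_j\to0$. So $v_j/v_j(0)$ converges to an entire function $w>0$ with
\[
\Delta w=\frac\mu w,\qquad\mu\int\frac{\varphi^2}{w^2}\le\int|\nabla\varphi|^2,\qquad2\mu+|\nabla w(0)|^2=4,
\]
where $\mu=\lim\alpha_j/(2v_j(0)^2)$. If $\mu=0$, this contradicts Liouville's theorem. If $\mu>0$, it contradicts \cite{MW}, by which $\Delta w=1/w$ has no positive entire stable solution for $2\le n<4+2\sqrt2$.

\emph{Case 2: the $P_j$ are locally uniformly bounded.} Then $v_j$ converges to a function $v$ that is harmonic in $\{v>0\}$, with $|D^2v|\le CP$ and $P$ locally bounded. We have $0<|\nabla v|<1$ somewhere. This follows from $M_j(0)=1$ if $v(0)>0$, and from Lemma~\ref{Lbar} if $v(0)=0$. The proofs of Lemmas~\ref{Lbar} and \ref{Lreg} apply with $\alpha=0$, using \cite{KN} in place of \cite{RR}. So $v$ is a classical solution of the Bernoulli problem, and its free boundary has mean curvature $H=P$.

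By \eqref{ids} and \eqref{stab}, for $\varphi\in C_c^\infty(\R^n)$,
\[
\int v_j^{\alpha_j}\big(|D^2v_j|^2\varphi^2-\varphi\nabla q_j\cdot\nabla\varphi\big)\le\int v_j^{\alpha_j}|\nabla\varphi|^2 .
\]
The proof of Lemma~\ref{LH} gives $|\{0<v_j<\theta\}\cap B_R|\le C_R\theta$ uniformly in $j$, because $|\nabla v_j|^2\ge1/2$ in this set for small $\theta$. So we can pass to the limit. Integrating by parts, we get
\[
\int_{\partial\{v>0\}}H\varphi^2\le\int_{\{v>0\}}|\nabla\varphi|^2 .
\]
By \cite[Corollary 1.2]{LZ}, an entire classical stable Bernoulli solution in dimension $n\le6$ is constant or flat. This contradicts $0<|\nabla v|<1$ at some point.
\end{proof}

\section{Axially symmetric cones}\label{S5}

In this section $v$ is a nonflat axially symmetric cone in $\R^n$, $n\ge3$. We set
\[
m:=n-2,\qquad k:=\frac{m+\alpha}2,\qquad\delta:=2-\alpha,\qquad\bs:=\frac m{1+\alpha}.
\]

\subsection{The ODE}
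Write $(\tau,x_n)=r(\cos\psi,\sin\psi)$, $v=rg(\psi)$ and $P=p(\psi)/r$. Put $z=\tan\psi$, $s=\sin^2\psi$, and
\[
\kappa=g-zg',\qquad X=v_\tau=\kappa\cos\psi,\qquad Z=v_n=g\sin\psi+g'\cos\psi .
\]
Equation \eqref{eq} reads $g''+g+m\kappa=\alpha p$. It implies
\begin{equation}\label{two}
(X\cos^m\psi)'=-\alpha p\sin\psi\cos^m\psi,\qquad(g^{\alpha+1}p)'=mg^\alpha g'\kappa .
\end{equation}

\begin{lemma}\label{Lshape}
The set $\{g>0\}\cap(-\frac\pi2,\frac\pi2)$ is an interval $I=(\psi_-,\psi_+)$ containing $0$, and $v$ is classical off the axis. In $I$ we have $p>0$, $X>0$, and $\sigma:=m-\alpha p/\kappa\le\bs$. If $\psi_+<\pi/2$, then $g'\to-1$ and $\sigma\to\bs$ at $\psi_+$.
\end{lemma}

\begin{proof}
Let $I=(\psi_-,\psi_+)$ be a component on which $p>0$, and suppose that $\psi_+<\pi/2$. At a critical point where $g$ is small, $g''=\alpha p-(m+1)g>0$. Hence $g'<0$ near $\psi_+$. Integrating the second identity in \eqref{two}, we see that $p$ is bounded there. So $g'\to-1$ and $\kappa\to\tan\psi_+$, and then $p\to\bs\tan\psi_+$. In particular $\psi_+\ge0$.

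Arguing likewise at $\psi_-$, we find that $\psi_-\le0$ and that $X\cos^m\psi$ tends to $|\sin\psi_\pm|\cos^m\psi_\pm$ at the ends of $I$. This is also true when an end is a pole. By \eqref{two}, this function is strictly increasing for $\psi<0$ and strictly decreasing for $\psi>0$. Hence $0\in I$ and $X>0$.

Any other component would also contain $0$ or correspond to a half-space, so there is none. Regularity follows from Lemma~\ref{Lreg}. Finally, $\sigma\kappa=-(g''+g)\le p$ by Lemma~\ref{Lpt}, which is $\sigma\le\bs$.
\end{proof}

Let $G:=-g'/g$ and $\omega:=-Z/X=(G-z)/(1+zG)$. Differentiation gives
\begin{equation}\label{sys}
\begin{aligned}
G'&=1+G^2+\sigma(1+zG),&\qquad X'&=z\sigma X,\\
\sigma'&=z(m-\sigma)(1+\sigma)-(1+\alpha)(\bs-\sigma)G,&\omega'&=\sigma(1-z\omega).
\end{aligned}
\end{equation}
Note that
\begin{equation}\label{trans}
\sigma'<0\ \text{ where }\sigma=0<\omega,\qquad\sigma'>0\ \text{ where }\sigma=\bs\text{ and }\psi>0 .
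\end{equation}
Where $\psi>0$ and $\omega>0$, we also use the variables
\[
\zeta:=\frac{z\omega}{1-z\omega}=(G-z)\sin\psi\cos\psi,\qquad R:=\frac{\omega'}\omega\sin\psi\cos\psi=\frac{s\sigma}\zeta,\qquad Y:=1-R .
\]
Let a dot denote $d/d\log z$. Then \eqref{sys} gives
\begin{gather}
\dot\zeta=\zeta(1+\zeta)(1+R),\qquad\dot R=RY-s(mY+\delta R)+\zeta R(\alpha-2R),\label{zR}\\
\dot Y=sB-RY,\qquad\text{where }B:=\delta(1+\sigma)R+(m-\alpha\sigma)Y,\label{Y}\\
R\dot\sigma=s\sigma\big[\alpha(1+\bs)R-(\bs-\sigma)(\alpha+Y)\big].\label{sg}
\end{gather}
At $R=1$ we have $\dot R=-\delta(s+\zeta)<0$, so the condition $R<1$ persists. If $\omega(0)=0<\sigma(0)$, then $g$ is even and \eqref{Y} yields
\begin{equation}\label{exp}
Y=\tfrac\delta3(1+\sigma(0))z^2+O(z^4).
\end{equation}

The next lemma is the only information we need about cones that are not even.

\begin{lemma}\label{Lend}
If $\psi_+<\pi/2$, there is $\psi_*\in[0,\psi_+)$ such that $\omega>0$, $\sigma>0$ and $0<R<1$ in $(\psi_*,\psi_+)$, and $R\to1$ at $\psi_*$. If $\psi_*=0$, then \eqref{exp} holds.
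\end{lemma}

\begin{proof}
At $\psi_+$ we have $\zeta\to\infty$ and $\omega\to1/z$. By \eqref{trans}, $\sigma>0$ on every interval that ends at $\psi_+$ and on which $\omega>0$.

Suppose that $\omega$ has a last zero $\psi_1\ge0$. Then $\sigma(\psi_1)>0$, since otherwise $\omega\equiv\sigma\equiv0$ by uniqueness. If $\psi_1=0$, take $\psi_*=0$. If $\psi_1>0$, then $R\to\infty$ at $\psi_1$ and $R\to0$ at $\psi_+$, and we take for $\psi_*$ the point where $R=1$.

It remains to exclude that $\omega>0$ on $[0,\psi_+)$. In that case $R$ starts from $0$, so $0<R<1$. Give the index $1$ to this solution, and the index $2$ to its reflection $g(-\psi)$. At $\psi=0$ we have $G_2<G_1$ and $\sigma_2=\sigma_1$. By \eqref{sys},
\[
(\sigma_2-\sigma_1)'=(1+\alpha)(\bs-\sigma_1)(G_1-G_2)+\big[(1+\alpha)G_2+z(m-1-\sigma_1-\sigma_2)\big](\sigma_2-\sigma_1),
\]
and $\sigma_1<\bs$ for $\psi>0$ by \eqref{trans}. As long as $G_2<G_1$, the second solution continues to exist and $\sigma_2>\sigma_1$. In this range $G_2$ increases, so the bracket is bounded below, and $\sigma_2-\sigma_1$ cannot tend to zero. Since $\sigma_2\le\bs=\sigma_1(\psi_+)$, there is a first point in $(0,\psi_+)$ where $G_2=G_1$. There $\zeta_2=\zeta_1$ and $R_2>R_1$.

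From this point on, use $\zeta$ as the independent variable for both solutions. While $R_2>R_1$, the ratio $z_2/z_1$ decreases strictly from $1$, by \eqref{zR}. At a first point with $R_2=R_1\in(0,1)$ we would have $s_2<s_1$, and hence $dR_2/d\zeta>dR_1/d\zeta$, which is impossible. So $s_2\sigma_2=\zeta R_2>\zeta R_1=s_1\sigma_1$ for all larger $\zeta$. As $\zeta\to\infty$ this contradicts $\lim s_2<\lim s_1$ and $\sigma_2\le\bs=\lim\sigma_1$.
\end{proof}

\subsection{The stability condition}
Let $w:=g^\alpha X^2\cos^m\psi$, and substitute $\varphi=v_\tau\phi$ in \eqref{stab}, as in \cite[Proposition 6.1]{KS}. Since $\LL v_\tau=mv_\tau/\tau^2$, stability becomes
\[
m\int v^\alpha v_\tau^2\frac{\phi^2}{\tau^2}\le\int v^\alpha v_\tau^2|\nabla\phi|^2 .
\]
The optimal Hardy constant for the weight $r^{N-1}$ is $k^2$. Hence $v$ is stable if and only if
\begin{equation}\label{st1}
\mathcal Q(\eta):=\int_Iw\big(m\eta^2\sec^2\psi-\eta'^2\big)\le k^2\int_Iw\eta^2
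\end{equation}
for all Lipschitz functions $\eta$ on $\bar I$. The poles have zero capacity, so $\eta$ need not vanish there.

For a function $y$, put $\Ss[y]:=y'+y^2+yw'/w+m\sec^2\psi$. Suppose that $y$ is locally Lipschitz in $I$, that $y$ and $\Ss[y]$ are bounded near the free boundary, and that $\eta$ vanishes near the poles. Then
\begin{equation}\label{picone}
\mathcal Q(\eta)=\int_Iw\,\Ss[y]\eta^2-\int_Iw(\eta'-y\eta)^2 .
\end{equation}
We need two families of functions $y$. Since $\LL v_n=0$, we have $\Ss[\omega'/\omega]=0$. Therefore, for any function $\Phi(s)$,
\begin{equation}\label{S1}
\Ss\Big[\Phi(s)\frac{\omega'}\omega\Big]=2R\,\Phi'(s)-\frac{\Phi(1-\Phi)}{s(1-s)}R^2+m\frac{1-\Phi}{1-s}.
\end{equation}
Next, for a constant $\mu$, the logarithmic derivative of $\cos^\mu\psi/(gX)$ is $G-z\sigma-\mu z$. Using \eqref{sys} and $w'/w=-\alpha G+(2\sigma-m)z$, we find
\begin{equation}\label{S2f}
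\Ss[G-z\sigma-\mu z]=m+1-\mu+\delta G^2-\delta\mu zG+\mu(m-1+\mu)z^2 .
\end{equation}

\subsection{A stable cone}

\begin{proof}[Proof of Theorem~\ref{T2}]
Solve the equation for $g$ with $g'(0)=0$, and choose $g(0)$ so that $\sigma(0)=\sigma_0\in(0,\bs)$. While $0<\sigma<\bs$, we have $p>0$, $\omega>0$ and $0<R<1$. By \eqref{trans}, the values $\sigma_0$ for which $\sigma$ first leaves $(0,\bs)$ through $0$, and those for which it leaves through $\bs$, form two disjoint open sets.

The second set contains the values near $\bs$, since $\sigma''(0)>0$ when $\sigma_0=\bs$. As $\sigma_0\to0$, the pair $(\omega,\sigma)/\sigma_0$ converges to a solution of the linearized system. For this solution $Y>0$ and $\dot Y=s(\delta R+mY)-RY$. At $s=1$ the right-hand side is at least $\delta R+Y^2$, which is bounded below for $Y\in[0,1]$. So $Y$ crosses the value $1$, and the first set contains all small $\sigma_0$.

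Some $\sigma_0$ therefore belongs to neither set. For it, \eqref{zR} shows that $\zeta$, and hence $G$, blows up at some $\psi_+<\pi/2$. Since $|g'|\le1$, we have $g(\psi_+)=0$. Extend $g$ evenly, and by zero. This gives a cone, classical outside the origin by Lemma~\ref{Lshape}.

We claim that $Y\ge\delta s/3$. This holds strictly for small $\psi>0$ by \eqref{exp}. At a point of equality, \eqref{Y} would give $\dot Y\ge\frac23\delta sR>\frac23\delta s(1-s)=\frac\delta3\dot s$, so there is no first such point.

Now take $\Phi=s-cs(1-s)$ in \eqref{S1}, with $c=\delta^2/(9(m+3)^2)$. We obtain
\[
\Ss=m+mcs+(1-c+2cs)(1-Y^2)+c^2s(1-s)R^2\le m+1-c+(m+3)cs-\frac{\delta^2s^2}{18}\le m+1-\frac c2 .
\]
By \eqref{picone} and \eqref{st1}, the cone is stable when $k^2\ge m+1-c/2$. This is the stated condition.
\end{proof}

\section{Classification of axially symmetric solutions}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
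A nonflat axially symmetric global stable solution has a nonflat blow-down, by Propositions~\ref{Ptilt} and \ref{Pflat}. This blow-down is an axially symmetric cone that satisfies \eqref{stab}. It is classical off the axis by Lemma~\ref{Lshape}. The converse is trivial.
\end{proof}

It remains to show that \eqref{st1} fails for every nonflat axially symmetric cone when $\gamma\le\gamma_n$. If $k^2\le m$, it fails for $\eta=1$. So we assume from now on that
\[
\epsilon:=k^2-m\in(0,1).
\]
The values $\gamma_n$ enter through the following estimate.

\begin{lemma}\label{Lest}
Let $3\le n\le6$, $\gamma\le\gamma_n$, $\epsilon>0$ and $\psi_+<\pi/2$. Then
\[
\epsilon Y^2<(1-\epsilon)z^2(m-\epsilon R^2)\qquad\text{in }(\psi_*,\psi_+).
\]
\end{lemma}

\begin{proof}
\underline{Step 1: the constants.}
Let $\ell:=m(1-\epsilon)/\epsilon$ and $\lambda_0:=\delta(1+\bs)/3$. We claim that
\begin{equation}\label{num}
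2\ell>\lambda_0,\qquad2\ell(1+\ell)>\lambda_0\bs,\qquad4+5\ell>(1+\bs)\Big(2+\frac1{1+\alpha}\Big),
\end{equation}
where the last two inequalities are needed only for $m\ge2$. In that case $\alpha<\sqrt2$. At $\gamma=\gamma_n$, the two sides take the following rounded values.
\[
\begin{array}{c|c|c|c|c}
n&\alpha&\text{first}&\text{second}&\text{third}\\ \hline
3&1.7951&0.0984>0.0928&&\\
4&1.4130&0.3855>0.3579&0.460>0.297&4.964>4.416\\
5&0.9283&0.9946>0.9131&1.489>1.421&6.487>6.437\\
6&0.3543&2.8102>2.1687&6.759>6.405&11.026>10.826
\end{array}
\]
The inequalities persist as $\alpha$ decreases. Indeed, since $k>1$,
\[
\partial_\alpha\ell=-mk/\epsilon^2\le-m,\qquad\partial_\alpha\log\ell=-\frac k{\epsilon(1-\epsilon)}\le-4 .
\]
The first and third right-hand sides have derivatives at least $-2m$ and $-5m$. The logarithmic derivative of the second is at least $-2-1/\delta\ge-4$.

Fix $\lambda\in(\lambda_0,2\ell]$ as follows. If $m=1$, take $\lambda=2\ell$. If $m\ge2$, take $\lambda$ so that $2\ell(1+\ell)\ge\lambda\bs$.

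\underline{Step 2: a barrier.}
Let $L:=\lambda R+\ell Y$. We claim that $Y<z^2L$ in $(\psi_*,\psi_+)$. This holds near $\psi_*$, by \eqref{exp} if $\psi_*=0$, and because $Y(\psi_*)=0$ otherwise. At a first point of equality we have $s=Y/(Y+L)$ and $\dot Y\ge2YL/\lambda>0$. By \eqref{Y} and $R+Y=1$, at this point
\begin{equation}\label{low}
B\ge(Y+L)\Big(R+\frac{2L}\lambda\Big)=3\lambda R^2+(3+5\ell)RY+\frac{2\ell(1+\ell)}\lambda Y^2 .
\end{equation}

If $m=1$, then $\alpha>1$ and $3\lambda_0<2$. Since $0<\sigma\le\bs$,
\[
B\le3\lambda_0R+Y=3\lambda_0R^2+(3\lambda_0+1)RY+Y^2 .
\]
This contradicts \eqref{low}.

If $m\ge2$, write
\[
B=3\lambda_0R+\bs Y+(\bs-\sigma)(2Y-\delta).
\]
When $2Y\le\delta$, the last term is nonpositive. When $2Y>\delta$, we claim that $\dot\sigma\ge0$ at our point. Otherwise the inequalities $\dot\sigma<0<\dot Y$ would persist up to $\psi_+$. Indeed, while they hold, the bracket in \eqref{sg} decreases. And at a first zero of $\dot Y$ we would have $\ddot Y=\dot sB-s\dot\sigma(2Y-\delta)>0$, which is impossible. But $\sigma\le\bs$ cannot decrease strictly to $\bs$. This proves the claim, and \eqref{sg} gives
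\[
(\bs-\sigma)(2Y-\delta)\le\alpha(1+\bs)R\,\frac{2Y-\delta}{\alpha+Y}\le\frac{\alpha^2(1+\bs)}{1+\alpha}RY .
\]
The last step uses $\alpha Y(\alpha+Y)-(1+\alpha)(2Y-\delta)=R(2-\alpha^2+\alpha R)\ge0$. In both cases, then,
\[
B\le3\lambda_0R^2+\Big[(1+\bs)\Big(2+\frac1{1+\alpha}\Big)-1\Big]RY+\bs Y^2 .
\]
By \eqref{num} and the choice of $\lambda$, this contradicts \eqref{low}.

\underline{Step 3: conclusion.}
We have $L\le\ell(2R+Y)$ and $m-\epsilon R^2\ge m(1-R^2)=mY(2R+Y)$. Thus Step 2 gives $z^2(m-\epsilon R^2)>mY^2/\ell=\epsilon Y^2/(1-\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Theorem~\ref{T3}(a), it suffices to contradict \eqref{st1} for a nonflat axially symmetric cone with $0<\epsilon<1$.

\emph{Case 1: an end of $I$ is a pole at which $g$ vanishes.} Say $\psi_+=\pi/2$. Then $h:=g/\cos\psi\le1$, because $v$ is $1$-Lipschitz, and $Z=(h-X)/z\to0$ at the pole. Moreover,
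\[
X'=z(mX-\alpha p\cos\psi)\le z\Big(mX-\frac\alpha2(1-X^2-Z^2)\Big),\qquad\dot h=h-X .
\]
If $X$ were below a small constant at a point near the pole, the first inequality would make it negative further on. Hence $X\ge c>0$ near the pole. The equation for $h$ then gives $h\ge c/2$ in the same way. So $w\ge c'\cos^{2k}\psi$ near the pole.

Take $\eta=\min\{\sec^{k-1/2}\psi,K\}$. Since $k<\sqrt{m+1}$, we have $(k-\frac12)^2<m$. Also, $\int w\sec^{2k+1}\psi$ diverges. Therefore $\mathcal Q(\eta)-k^2\int w\eta^2\to+\infty$ as $K\to\infty$, which contradicts \eqref{st1}.

\emph{Case 2: each end of $I$ is a free boundary point or a pole at which $g>0$.} Put $\mu=1-\epsilon$. If $\psi_+<\pi/2$, define $y=\epsilon s\,\omega'/\omega=\epsilon zR$ on $(\psi_*,\psi_+)$. If $\psi_->-\pi/2$, define $y$ near $\psi_-$ in the same way, after reflection. On the rest of $I$, let $y=G-z\sigma-\mu z$. The two formulas agree at $\psi_*$, since $R=1$ means $G=z(1+\sigma)$. So $y$ is locally Lipschitz.

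On $(\psi_*,\psi_+)$, formula \eqref{S1} and Lemma~\ref{Lest} give
\[
\Ss[y]-k^2=(1-\epsilon)z^2(m-\epsilon R^2)-\epsilon Y^2>0,
\]
and likewise near $\psi_-$. On the rest of $I$, formula \eqref{S2f} gives
\[
\Ss[y]-k^2=\delta\Big(G-\frac{\mu z}2\Big)^2+\mu\Big(m-1+\mu-\frac{\delta\mu}4\Big)z^2>0\qquad\text{for }\psi\ne0 .
\]

Let $\eta_0=\exp\int_0^\psi y$, and take $\eta=\chi\eta_0$ in \eqref{picone}, where $\chi$ cuts off the poles at scale $t$. Then
\[
\mathcal Q(\eta)-k^2\int_Iw\eta^2=\int_Iw\eta_0^2\big((\Ss[y]-k^2)\chi^2-\chi'^2\big).
\]
Near a pole, $w\eta_0^2=Cg^{\alpha-2}\cos^{m+2\mu}\psi$, so the term with $\chi'$ is $O(t^{m+2\mu-1})$ and tends to zero. The right-hand side is therefore positive for small $t$, which contradicts \eqref{st1}.
\end{proof}

\appendix
\section{A subsolution depending on the gradient}

\begin{lemma}\label{LA}
There are $t,c,c_1>0$, depending only on $n$ and $\alpha\in(0,2)$, with the following property. For every Lipschitz solution, the function
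\[
F:=\big(|\nabla v|^2-v_n^2+cb^2\big)^{1/2},\qquad b:=\sqrt{q+t}-\sqrt t,
\]
satisfies $F\LL F\ge c_1P^2$ in $\{P>0\}$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,1/2)$ be such that $(1+20\eta)(1+\eta)<2/\alpha$, and take $t=\eta^4$. Put
\[
S=\sqrt{q+t},\qquad\rho=\frac bS,\qquad a=\frac{|\nabla v|^2}{S^2},\qquad\Pi=\frac{a+\rho}{2-\rho}.
\]
Then $1+a=(1+t)/S^2$ and $1-\rho=\sqrt t/S$. It follows that $1-\rho\le\eta^2(1+a)$ and $\sqrt{1-\rho}\le\eta(1+a)$. Since $(2-\rho)(\Pi-\rho(1+a))=(1-\rho)^2a-\rho(1-\rho)$, we get
\begin{equation}\label{Pi}
\tfrac14(1+a)\le\Pi\le1+a\le\frac2t,\qquad\rho(1+a)\le(1+4\eta^2)\Pi .
\end{equation}
From \eqref{ids}, together with $q=S^2\rho(2-\rho)$ and $\alpha P/v=2(\Delta v)^2/(\alpha q)$, we obtain
\[
b\LL b=\frac2\alpha\Pi(\Delta v)^2-\rho\big(|\nabla b|^2+|D^2v|^2\big),\qquad\nabla b=-\frac{D^2v\,\nabla v}S .
\]

At a given point, rotate so that $\nabla v=Xe_1+Ze_n$. Let $M$ be the block of $D^2v$ on the span of $e_1$ and $e_n$. Put
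\[
T=\operatorname{tr}M,\qquad\xi=M\nabla v,\qquad\nu=Me_1,\qquad K^2=\sum_{1<i<n}|\nabla v_i|^2 .
\]
Since $\LL v_i=0$,
\begin{equation}\label{FLF}
F\LL F=K^2+cb\LL b+c\,\frac{|b\nabla v_1-X\nabla b|^2}{F^2}\ge(1-Cc)K^2+c\Big(\frac2\alpha\Pi(\Delta v)^2+\mathcal N\Big),
\end{equation}
where $C=C(n,\eta)$ and
\[
F^2\mathcal N:=|b\nu+X\xi/S|^2-\rho F^2\big(|\xi|^2/S^2+|M|^2\big).
\]
The Cayley-Hamilton theorem gives $2\nu\cdot\xi=2T\xi_1+X(|M|^2-T^2)$. With $\mathcal P:=b^2|\nu|^2+(1-\rho)X^2|\xi|^2/S^2$, we deduce
\begin{equation}\label{N}
F^2\mathcal N\ge\mathcal P+2\rho XT\xi_1-\rho X^2T^2-cb^2\rho(1+a)|M|^2 .
\end{equation}

Suppose that $X\ne0$, and let $A=b^2/|\nabla v|^2$ and $B=(1-\rho)X^2/S^2$. Since $|\nabla v|^2|\nu|^2=\xi_1^2+(ZT-\xi_n)^2$, minimizing in $\xi_n$ gives
\[
\mathcal P\ge(A+B)\xi_1^2+\frac{AB}{A+B}Z^2T^2 .
\]
Now use $\rho^2=Aa$ and $BZ^2=X^2((1-\rho)a-B)$, and minimize in $\xi_1$. This gives
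\[
(1-\eta)\mathcal P+2\rho XT\xi_1\ge-\Big(\rho a+3\eta a+\frac{AB}{A+B}\Big)X^2T^2 .
\]
Here $AB/(A+B)\le\sqrt{AB}\le\sqrt{1-\rho}\le\eta(1+a)$. By \eqref{Pi},
\[
(1-\eta)\mathcal P+2\rho XT\xi_1-\rho X^2T^2\ge-(1+20\eta)\Pi X^2T^2 .
\]
This inequality is trivial if $X=0$.

For the last term of \eqref{N}, use $|M|^2\le(1+\eta)T^2+3|\nu|^2/\eta$. If $c$ is small in terms of $\eta$, then
\[
cb^2\rho(1+a)|M|^2\le(1+20\eta)\Pi\,cb^2T^2+\eta\mathcal P .
\]
Since $F^2=X^2+cb^2$, we conclude that $\mathcal N\ge-(1+20\eta)\Pi T^2$. Finally, $T^2\le(1+\eta)(\Delta v)^2+CK^2$. Inserting these bounds in \eqref{FLF}, with $c$ small enough to absorb the terms in $K^2$, we obtain
\[
F\LL F\ge\frac c4\Big(\frac2\alpha-(1+20\eta)(1+\eta)\Big)\alpha^2P^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{CFFS}

\bibitem[AP]{AP} H. W. Alt and D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. 368 (1986).

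\bibitem[CJK]{CJK} L. Caffarelli, D. Jerison, and C. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004).

\bibitem[CT]{CT} M. Carducci and G. Tortone, \emph{Smoothness and stability in the Alt-Phillips problem}, Math. Ann.; arXiv:2507.10336.

\bibitem[CFFS]{CFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, and J. Serra, \emph{Global stable solutions to the free boundary Allen-Cahn and Bernoulli problems in 3D are one-dimensional}, preprint, 2025.

\bibitem[DJ]{DJ} D. De Silva and D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).

\bibitem[F]{F} X. Fern\'andez-Real, \emph{Classification of blow-ups for the Alt-Phillips problem in three dimensions}, arXiv:2606.00538.

\bibitem[FR]{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{On global solutions to semilinear elliptic equations related to the one-phase free boundary problem}, Discrete Contin. Dyn. Syst. 39 (2019).

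\bibitem[FS]{FS} X. Fern\'andez-Real and J. Serra, \emph{The stability conjecture for the Bernoulli problem in dimension four}, arXiv:2609.05669.

\bibitem[JS]{JS} D. Jerison and O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).

\bibitem[KS]{KS} A. Karakhanyan and T. Sanz-Perela, \emph{Stable cones in the Alt-Phillips free boundary problem}, Calc. Var. Partial Differential Equations 65 (2026), article 83; arXiv:2403.13059.

\bibitem[KN]{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).

\bibitem[LZ]{LZ} Z. Long and J. Zhou, \emph{Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem}, arXiv:2611.22799.

\bibitem[MW]{MW} L. Ma and J. Wei, \emph{Properties of positive solutions to an elliptic equation with negative exponent}, J. Funct. Anal. 254 (2008).

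\bibitem[O]{O} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, 2026, github.com/openai/math.

\bibitem[PQS]{PQS} P. Pol\'a\v cik, P. Quittner, and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).

\bibitem[RR]{RR} D. Restrepo and X. Ros-Oton, \emph{$C^\infty$ regularity in semilinear free boundary problems}, Math. Ann. (2025).

\bibitem[SY]{SY} O. Savin and H. Yu, \emph{Stable and minimizing cones in the Alt-Phillips problem}, arXiv:2502.18192.

\bibitem[SS]{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).

\bibitem[W]{W} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations 23 (1998).

\end{thebibliography}

\end{document}
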